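\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\M{\mathfrak M}
\def\U{\mathfrak U}
\def\bk{\mathbf k}
\def\ev{\textnormal{ev}}
\def\vir{\textnormal{vir}}
\def\CT{\textnormal{CT}}
\def\nd{\textnormal{d}}

\begin{document}

\title{Mirror Symmetry and the Number of Rational Curves\\ on a Quintic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mirror formula computes virtual counts of rational curves on a quintic threefold.
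We show that it also governs the number of actual curves.
A very general quintic contains at least $(\kappa-o(1))^d$ rational curves of degree at most~$d$,
where $\kappa\approx1980$ is the growth rate predicted by mirror symmetry.
If the number of rational curves of each degree is finite, as Clemens conjectured,
then it grows at precisely this rate, and so does the number of infinitesimally rigid ones.
Nothing is assumed about the normal bundles, singularities, or mutual intersections of the curves.
The proof rests on a mirror formula for the trees of rational curves in a Tyurin degeneration
that pass through a general point of its K3 surface,
and on a rigidity criterion for curves that are close to a comb with a sufficiently general handle.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro_sec}

The genus~0 Gromov-Witten invariants $N_d$ of a quintic threefold $X\subset\P^4$
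are determined by the power series
$$I(q)=\sum_{d=0}^{\infty}\frac{(5d)!}{(d!)^5}q^d,\qquad
J(q)=\frac1{I(q)}\sum_{d=1}^{\infty}\frac{(5d)!}{(d!)^5}\bigg(\sum_{r=d+1}^{5d}\frac5r\bigg)q^d,
\qquad Q(q)=qe^{J(q)},$$
through the formula
\begin{equation}\label{mirror_e}
5+\sum_{d=1}^{\infty}d^3N_dQ^d=\frac{5}{(1-5^5q)\,I(q)^2\,(1+qJ'(q))^3}\,,
\end{equation}
discovered in~\cite{CdGP} and proved in~\cite{Gi,LLY}.
The instanton numbers $n_d$, defined by $N_d=\sum_{k|d}n_{d/k}/k^3$,
were put forward in~\cite{CdGP} as the numbers of rational curves of degree~$d$ on a general quintic.
The mirror theorem does not establish this interpretation, since it concerns virtual classes only.

The passage to actual curves has been made degree by degree, through Clemens' conjecture.
Its weak form says that a very general quintic contains finitely many rational curves of each degree.
Its strong form says in addition that these curves are infinitesimally rigid, pairwise disjoint,
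and, apart from the six-nodal plane quintics, smooth.
The strong form is known through degree~11 \cite{Ka,JK,Co},
and the finiteness of the smooth curves is known in degree~12 \cite{BF}.
Clemens and Katz constructed a rigid curve of every degree \cite{Cl,Ka}.
Finiteness by itself does not say that $n_d$ counts curves, even roughly.
A single curve may contribute with a large multiplicity,
and a fixed configuration of curves may contribute in many degrees through its covers.
The latter already happens for $n_{10}$; see \cite[Section~9.2]{CK}.
In this paper, we show that these effects cannot change the exponential rate of growth.

The rate in question is
\begin{equation}\label{kappa_e}
\kappa=\frac1{Q(5^{-5})}=5^5e^{-J(5^{-5})}\approx1980.
\end{equation}
The factor $5^5$ comes from the B\'ezout number $5^{5d+1}$ of the equations satisfied by
a parametrized curve of degree~$d$.
Cooper and Zinger \cite[Corollary~2]{CZ} showed that $5J$ is the generating function for
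the stable quotients invariants $\textnormal{SQ}_d(\tau_0(x^2),1)$ of~$X$,
so that the mirror map measures the difference between two compactifications of the same space of maps.
By the results below, the value of their series at $5^{-5}$
accounts for the entire loss from the B\'ezout rate to the rate of actual curves,
provided that the latter is finite.

We call a tuple of forms \textsf{very general} if its coefficients are algebraically independent over~$\Q$.
Any two such tuples are conjugate under an automorphism of~$\C$.
Denote by $R_d\in\Z^{\ge0}\cup\{\infty\}$ the number of irreducible rational curves of degree~$d$
on a very general quintic.
Such a curve is \textsf{rigid} if its normalization is an immersion with normal bundle $\cO(-1)^{\oplus2}$.
Let $r_d\le R_d$ be the number of rigid ones.

\begin{thm}\label{main_thm}
For every $\kappa_1\in(1,\kappa)$, there exists $D_0\in\Z^+$ with the following property.
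If $R_1,\ldots,R_{D_0}$ are finite, then $r_d\ge\kappa_1^d$ for all sufficiently large~$d$.
\end{thm}

\begin{crl}\label{lower_crl}
For every $\kappa_1\in(1,\kappa)$ and all sufficiently large~$d$,
a very general quintic threefold contains at least $\kappa_1^d$ rational curves of degree at most~$d$.
\end{crl}

\begin{crl}\label{exact_crl}
If a very general quintic threefold contains finitely many rational curves of each degree, then
$$\lim_{d\to\infty}r_d^{1/d}=\lim_{d\to\infty}R_d^{1/d}=\lim_{d\to\infty}n_d^{1/d}=\kappa.$$
\end{crl}

We do not prove Clemens' conjecture.
Corollary~\ref{lower_crl} is unconditional because it is obvious if some $R_d$ is infinite.
The upper bound in Corollary~\ref{exact_crl} is a short application of
the regluing technique of~\cite{Pa}; see Section~\ref{mainpf_sec}.

The lower bound is not derived from~\eqref{mirror_e}.
We degenerate $X$ to the union of a blown-up hyperplane and a quartic threefold,
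which meet along a K3 surface~$S$.
In Section~\ref{trees_sec}, we define the virtual number $\lambda_d(k)$ of degree~$d$ trees of rational curves
in this union with two unmatched points of contact with~$S$.
These points are on opposite sides of~$S$, both have order~$|k|$, and one is at a given general point of~$S$.
Let
\begin{equation}\label{omega_e}
\varphi(z)=\sum_{d=0}^{\infty}\frac{(4d)!}{(d!)^4}z^d,\qquad
\omega(y)=\frac1{I(q)}\,\varphi\bigg(q\frac{(1+y)^5}{y^4}\bigg)=1+\sum_{k\ne0}\omega_k(q)y^k.
\end{equation}
Define $y(\zeta)\in\Q[\zeta^{\pm1}][[Q]]$ by inverting the relations $Q=Q(q)$ and
$\zeta=y\exp\sum_{k\ne0}\omega_ky^k/k$.

\begin{thm}\label{trees_thm}
If $d>0$ and $k\ne0$, then $\lambda_d(k)$ is, up to sign,
the coefficient $g_d(k)$ of $Q^d\zeta_1^k\zeta_2^{-k}$ in
\begin{equation}\label{kernel_e}
\log\frac{y(\zeta_1)-y(\zeta_2)}{\zeta_1-\zeta_2}\,.
\end{equation}
\end{thm}

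The appearance of $I$ as the constant term of a K3 period in~\eqref{omega_e}
is an instance of the period gluing formula of~\cite{DKY}, which was motivated by~\cite{DHT}.
Relations between two-point relative invariants and mirror maps for a single pair are obtained in~\cite{GRZ,Yo}.
Theorem~\ref{trees_thm} is proved in Section~\ref{mirror_sec},
where we deduce from it that the numbers $\lambda_d(k)$ attain the rate~$\kappa$.

The rest of the paper turns these virtual trees into curves.
In Section~\ref{tails_sec}, we chain them together and close off one end,
controlling the degrees with the help of the Picard-Manin space of~$S$.
Section~\ref{handles_sec} provides rigid curves on a singular quintic
that meet a plane at many points with general jets.
It starts from the curves of Clemens and Katz.
In Section~\ref{mainpf_sec}, we attach a chain at each of these points by a line in the plane and smooth the quintic.
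The stable maps obtained in this way have a large virtual count.
By Section~\ref{rigid_sec}, the generality of the jets forces every one of them to be irreducible and rigid.
This is the only step in the proof of Theorem~\ref{main_thm} that uses finiteness.
The use of combs is borrowed from the theory of rationally connected varieties~\cite{Ko}.
The principle that a general constraint makes a virtual count an actual one is central to~\cite{KY}.

\section{Moduli spaces of trees}\label{trees_sec}

In this section, we fix the degeneration and restate the degeneration formula in a form
that can be applied to parts of a moduli space.

Let $G$ and $f$ be a very general quartic and quintic in $x_0,\ldots,x_4$, and let $x=(x_1,\ldots,x_4)$.
Put
$$S=\{x_0=G=0\}\subset\P^3,\qquad B=S\cap\{f=0\}.$$
The Picard group of $S$ is generated by the hyperplane class~$H$.
Let $\cW$ be the blowup of $\{x_0G=tf\}\subset\P^4\times\C$ along $\{x_0=t=0\}$.
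It is a semistable degeneration of quintics. Its central fiber is $X_1\cup_SX_2$, where
$X_1$ is the blowup of $\P^3$ along~$B$ and $X_2=\{G=0\}$.
In terms of $w=x_0/t$, the fiber over $t\ne0$ is the quintic
\begin{equation}\label{wmodel_e}
w\,G(tw,x)=f(tw,x).
\end{equation}
For $t=0$, this equation defines $X_1-S$ together with the point $x=0$.

Let $\bk=(k_1,\ldots,k_n)$ be a tuple of nonzero integers.
A \textsf{tree} of type $(d;\bk)$ is a connected genus~0 curve of degree~$d$
obtained by gluing relative stable maps to $(X_1,S)$ and to $(X_2,S)$,
its \textsf{vertices}, along contact points with the same image and order.
There are $n$ unglued contact points, the \textsf{ends}.
The $j$-th end has order $|k_j|$; it is on the side of $X_1$ if $k_j<0$ and of $X_2$ if $k_j>0$.
We denote by $\M_d(\bk)$ the space of the underlying $n$-pointed stable maps to $X_1\cup X_2$,
with the reduced structure, and by $\ev\colon\M_d(\bk)\to S^n$ the evaluation at the ends. Let
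\begin{equation}\label{vir_e}
[\M_d(\bk)]^{\vir}=\sum_{\Gamma}\frac{\prod_e k_e}{|\textnormal{Aut}\,\Gamma|}\,
\iota_{\Gamma*}\Delta^!\prod_v[\M_v]^{\vir}\in A_n\big(\M_d(\bk)\big).
\end{equation}
The sum is over the dual graphs, $k_e$ is the contact order at an edge~$e$,
$\M_v$ is the moduli space of relative stable maps at a vertex~$v$,
$\Delta$ is the product of the diagonals of $S\times S$, and $\iota_\Gamma$ is the gluing map.
For $n=0$, this is the specialization of the virtual class of the quintic,
by the cycle version of the degeneration formula \cite{Li,KLR}.
An end is \textsf{clean} if the component of the stable map that carries it is not mapped into~$S$.
Let $\M_d^\circ(\bk)$ be the open subspace on which all ends are clean.

\begin{lmm}\label{isotropy_lmm}
The image of $\M_d(\bk)$ in $S^n$ has dimension at most~$n$.
If $n=2$, every component of the image that dominates one factor dominates both,
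and the two degrees agree if $|k_1|=|k_2|$.
Furthermore, if $n=2$, all unclean ends are mapped to a fixed curve in~$S$.
\end{lmm}

\begin{proof}
If a tree has ends at $p_1,\ldots,p_n$, then $\sum k_j[p_j]$ is rationally equivalent
to the difference of the restrictions to~$S$ of 1-cycles on $X_2$ and~$X_1$.
Since $H^{3,1}(X_i)=0$, Mumford's argument \cite[Chapter~10]{Vo2} shows that
$\sum k_j\pi_j^*\Omega_S$ vanishes on every subvariety of the image,
where $\Omega_S$ is a holomorphic symplectic form.
This gives the claims on dimension and dominance.
The degrees are compared by integrating $\Omega_S\wedge\overline\Omega_S$.

Suppose $n=2$ and an unclean end maps to a point $p$ that lies on no rational curve of degree at most~$d$ in~$S$.
The maximal connected subcurve that carries this end and maps to~$S$ is then contracted to~$p$.
It has at least three special points, so one of them is a node leading to a subcurve without ends.
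This subcurve is a tree with one end, located at~$p$.
There are finitely many possibilities for its type, and each confines $p$ to a curve.
\end{proof}

\begin{lmm}\label{glue_lmm}
The map $\M_d^\circ(\bk,k)\times_S\M_{d'}^\circ(-k,\bk')\to\M^\circ_{d+d'}(\bk,\bk')$
that glues two ends is \'etale on the reduced spaces.
It pulls the virtual class back to $|k|\Delta^!$ of the product of the virtual classes.
\end{lmm}

\begin{proof}
A node that joins a branch in $X_1$ to a branch in~$X_2$, neither contained in~$S$,
cannot be smoothed in $X_1\cup X_2$.
Its contact order is locally constant, since the branches meet $S$ only at special points.
It is an edge of the dual graph in every presentation of the map as a tree.
The claim follows by rewriting~\eqref{vir_e} as a sum over graphs with a distinguished edge.
\end{proof}

\begin{dfn}
A \textsf{block} of type $(d;\bk)$ consists of an \'etale map $\U\to\M_d^\circ(\bk)$
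and a proper map $\U\to U$ to a variety of pure dimension~$n$ through which $\ev$ factors.
Its \textsf{cycle} is the pushforward to~$U$ of the pullback of the virtual class.
Its \textsf{covering number} is the largest cardinality of a fiber of $\U\to\M_d^\circ(\bk)$.
\end{dfn}

A block can be restricted to any open subset of~$U$.
By Lemma~\ref{glue_lmm}, two blocks can be glued along ends of types $k$ and~$-k$
whenever $U\times_SU'$ has the expected dimension.
The cycle of the result is $|k|$ times the intersection product of the cycles.

\begin{lmm}\label{closed_lmm}
Let $\U\to\M_d(\emptyset)$ be proper and \'etale, with fibers of cardinality at most~$\mu$,
and let $W$ be the degree of the virtual class on~$\U$.
For all small $t\ne0$, the stable maps to the fiber of $\cW$ over~$t$ that specialize to the image of~$\U$
form an open and closed subspace of the moduli space.
If each of them is the normalization of a rigid curve, there are at least $W/\mu$ of them.
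\end{lmm}

\begin{proof}
The cardinality of the fiber is a locally constant function on $\M_d(\emptyset)$.
It extends to the moduli spaces for small~$t$, and its integral against the virtual class remains~$W$.
\end{proof}

The simplest blocks consist of immersions $u\colon\P^1\to X_i$ with $u^{-1}(S)=\{p_1,\ldots,p_n\}$.
The logarithmic normal bundle
$$N_u=u^*T_{X_i}(-\log S)\big/T_{\P^1}(-p_1-\ldots-p_n)$$
has rank~2 and degree $n-2$, and its fiber at $p_j$ is $T_{u(p_j)}S$.
If $N_u$ is nef, then $u$ is unobstructed and each $\ev_j$ is a submersion at~$u$.
Such maps form a block whose cycle is its fundamental class.
The bundle $N_u$ is nef as soon as it is generated by its sections at one point.

\section{Mirror formula for trees}\label{mirror_sec}

Let $\lambda_d(k)$ be the degree of $\ev_*[\M_d(k,-k)]^{\vir}$ over either factor of $S\times S$.
In this section, we prove Theorem~\ref{trees_thm} and obtain the following consequence.

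\begin{prp}\label{growth_prp}
For every $\kappa_1\in(1,\kappa)$, there exist $d,k\in\Z^+$ such that $|\lambda_d(k)|>\kappa_1^d$.
\end{prp}

We realize $\lambda_d(k)$ as a Gromov-Witten invariant of a fivefold.
Let $z_1,z_2$ be affine coordinates on $\P^1\times\P^1$, and let $h_i$ be the class of $\{z_i=0\}$.
Blow up $\P^4\times\P^1\times\P^1$ along $\{x_0=z_1=0\}$,
and then along the intersection of $\{z_2=0\}$ with the proper transform of $\{x_0=0\}$.
In the homogeneous coordinates of the resulting toric manifold~$\T$,
$$x_0=a_1a_2a_3,\qquad z_1=a_1b_1,\qquad z_2=a_2b_2.$$
The classes of $a_1,a_2,a_3,b_i$ are $A_1$, $A_2$, $H-A_1-A_2$, $h_i-A_i$.
None of the pairs $(a_2,b_1)$, $(a_3,b_1)$, $(a_3,b_2)$ has a common zero.
The class
$$L=5H+h_1+h_2-A_1-A_2$$
is base-point free, and $c_1(\T)-L=h_1+h_2$ is nef.
Let $\cZ\in|L|$ be general.
We consider curve classes $\beta$ with $h_i\cdot\beta=0$,
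record them by $(d,k_1,k_2)=(H\cdot\beta,A_1\cdot\beta,A_2\cdot\beta)$, and set
$$K_{d,k_1,k_2}=\int_{[\overline M_{0,1}(\cZ,\beta)]^{\vir}}\ev^*(A_2H^2).$$
Theorem~\ref{trees_thm} follows from the next two lemmas.

\begin{lmm}\label{fivefold_lmm}
If $d>0$ and $k\ne0$, then $kK_{d,k,-k}=\pm4\lambda_d(k)$.
\end{lmm}

\begin{proof}
Since $k\ne0$, all curves in the class $\beta$ lie over the origin of $\C^2\subset\P^1\times\P^1$.
By deformation invariance, we may replace $\cZ$ by the hypersurface $a_3G=t\,b_1b_2f$ over~$\C^2$,
which is smooth along the fiber over the origin.
Let $t$ tend to~0 and resolve the total space as we did for~$\cW$.
The limit is the union of $X_1\times\C^2$ and the blowup of $X_2\times\C^2$
along $S\times\{z_1=0\}$ and $S\times\{z_2=0\}$.
A degeneration of the second component to the normal cone gives the chain
$$(X_1\times\C^2)\cup Y\cup(X_2\times\C^2).$$
Here $Y$ is a $\P^1$-bundle over $S\times\C^2$, blown up along the loci $z_1=0$ and $z_2=0$
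in the section that meets the first component.
The class $A_i$ restricts to $h_i$, the $i$-th exceptional divisor, and~0 on the three components.
We apply the degeneration formula.
All of its terms are supported over the origin and can be computed after compactifying $\C^2$ back to $\P^1\times\P^1$.

Consider a vertex on $Y$ with $n\ge1$ contact points.
If its projection to $S$ is not constant, $\Omega_S$ induces a surjective cosection of the obstruction sheaf,
and the virtual class vanishes~\cite{KL}.
Otherwise, the evaluation at the contact points factors through $S\times\P^1\times\P^1$,
and through $\{z_i=0\}$ if $A_i$ has nonzero degree on the vertex.
If the vertex does not carry the marked point, its virtual dimension is $n+2$.
This leaves two possibilities.
\begin{itemize}
\item $n=2$ and the vertex is a cover of a fiber.
Together with its two edges, it contributes the same as one edge in~\eqref{vir_e}.
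\item $n=1$ and the vertex is a cover, of some degree~$j$, of one half of a fiber over $\{z_i=0\}$.
We call it an $i$-leaf.
It contributes $(-1)^{j-1}j^{-2}h_i$; see \cite[Proposition~5.2]{GPS}.
\end{itemize}
If the vertex carries the marked point, it yields an $n$-cycle supported on
the product of $\{z_2=0\}$ with four points of~$S$.
It is thus a 2-leaf, and it contributes $\pm j^{-1}h_2H^2$ by the divisor relation.

Every term contains a 1-leaf and a 2-leaf, because $k\ne0$.
Since $h_i^2=0$, a nonzero term contains exactly one of each, both of degree~$|k|$,
and its marked point lies on the 2-leaf.
Removing the two leaves gives a tree of type $(d;k,-k)$ with the constraint $H^2$ at the second end.
The leaves and their edges give the factor $\pm1/k$.
\end{proof}

\begin{lmm}
If $d>0$ and $k\ne0$, then $kK_{d,k,-k}=\pm4g_d(k)$.
\end{lmm}

\begin{proof}
We use the mirror theorem for nef hypersurfaces in toric manifolds with nef anticanonical class~\cite{Gi}.
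Let $\mathcal I$ be the sum over effective $\beta$ with $h_i\cdot\beta=0$ of the terms
$$q^d(-\eta_1)^{k_1}(-\eta_2)^{k_2}\prod_{r=1}^{L\cdot\beta}(L+r\hbar)\,
\prod_{D}\frac{\prod_{r\le0}(D+r\hbar)}{\prod_{r\le D\cdot\beta}(D+r\hbar)},$$
where $D$ runs over the toric divisors.
Write $\mathcal I=I_0(1+I_1\hbar^{-1}+I_2\hbar^{-2}+\ldots)$.
The theorem says that $I_1$ defines the change of variables $(q,\eta_1,\eta_2)\mapsto(Q,\zeta_1,\zeta_2)$ and that
$$F\equiv\sum K_{d,k_1,k_2}Q^d(-\zeta_1)^{k_1}(-\zeta_2)^{k_2}=\int_{\cZ}A_2H^2\big(I_2-\tfrac12I_1^2\big).$$

If $k_i\ne0$, the factors of $a_i$ and $b_i$, multiplied by $(-\eta_i)^{k_i}$, equal
$D_i\eta_i^{k_i}/(k_i\hbar)+O(\hbar^{-2})$.
Here $D_i=A_i$ if $k_i<0$ and $D_i=A_i-h_i$ if $k_i>0$.
The leading term of the remaining factors, summed over~$d$, is $c_{k_1+k_2}$, where
$$c_k=\sum_{d\ge\max(0,k)}\frac{(5d-k)!}{(d!)^4(d-k)!}\,q^d.$$
It follows that $I_0=c_0=I(q)$, that $Q=Q(q)$, and that $\zeta_i$ is the same function of $(q,\eta_i)$ for $i=1,2$.
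For fixed~$q$ and with $y=\eta-1$,
$$\frac{\nd\zeta}{\zeta}=\sum_k\frac{c_k}{c_0}\eta^k\,\frac{\nd\eta}{\eta}
=\frac1{c_0}\sum_d\frac{(4d)!}{(d!)^4}\frac{q^d\eta^{5d}}{(\eta-1)^{4d+1}}\,\nd\eta
=\omega(y)\frac{\nd y}{y}.$$
Thus, $\zeta$ is the variable of Theorem~\ref{trees_thm} up to a factor in $1+q\Q[[q]]$.
This factor does not affect the coefficients of $\zeta_1^k\zeta_2^{-k}$.

We have $A_2h_2=0$, $A_2(A_1-h_1)=0$, and $\int_{\cZ}A_1A_2(h_2-A_2)H^2=\int_SH^2=4$.
Modulo series that do not involve both $\zeta_1$ and~$\zeta_2$, it follows that
$$F\cong-4\sum_{k_1<0,\,k_2\ne0}\bigg(\frac{c_{k_1+k_2}}{c_0}-\frac{c_{k_1}c_{k_2}}{c_0^2}\bigg)
\frac{\eta_1^{k_1}\eta_2^{k_2}}{k_1k_2}.$$
Applying $\eta_2\partial/\partial\eta_2$ and dividing by $\sum c_k\eta_2^k/c_0$, we find that
$$\zeta_2\frac{\partial F}{\partial\zeta_2}\cong-4\log\Big(1-\frac{\eta_2}{\eta_1}\Big)
\cong-4\log\Big(1-\frac{y_2}{y_1}\Big)
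\cong-4\log\Big(1-\frac{\zeta_2}{\zeta_1}\Big)-4\log\frac{y_1-y_2}{\zeta_1-\zeta_2}.$$
The claim is the comparison of the coefficients of $Q^d\zeta_1^k\zeta_2^{-k}$.
\end{proof}

The other coefficients of~\eqref{kernel_e} have similar meanings, which provides a check.
For example, the coefficient of $Q\zeta_1^{-1}\zeta_2^{-1}$ is $-120$,
and 120 is the number of secant lines of~$B$ through a general point.

\begin{proof}[Proof of Proposition~\ref{growth_prp}]
Put $\zeta_1=\zeta e^{h/2}$ and $\zeta_2=\zeta e^{-h/2}$ in~\eqref{kernel_e},
and let $\CT$ denote the constant term in the indicated variable.
Up to a term whose $\CT_\zeta$ does not depend on~$h$, the result is
$$\log\frac{\sinh\frac12\log(y_1/y_2)}{\sinh\frac12h}
=\log p+\frac{h^2}{24}\Big(\frac{p''}p+p^2-1\Big)+O(h^4),$$
where $p=1/\omega$ and the primes are derivatives in $\log\zeta$.
Since $\CT_\zeta(\,\cdot\,)=\CT_y(\omega\,\cdot\,)$, integration by parts gives
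\begin{equation}\label{trace_e}
1+12\sum_{d,k}k^2g_d(k)Q^d=E(q)\equiv
I(q)\,\CT_y\bigg(\frac{(y\partial_y\varphi)^2}{\varphi^3}+\frac1\varphi\bigg),
\end{equation}
with $\varphi$ evaluated as in~\eqref{omega_e}.

Regard $\varphi$ as a function of $v=256z$.
Its coefficients of degree $d\ge1$ are bounded by, and asymptotic to, $(2\pi^3d^3)^{-1/2}$.
Hence $|\varphi-1|<\frac12$ for $|v|\le1$.
By the hypergeometric equation, $\varphi$ is holomorphic on the closed unit disk away from $v=1$.
Near that point $\varphi=\varphi_0+\varphi_1\sqrt{1-v}$, with $\varphi_0,\varphi_1$ holomorphic and nonzero.

Let $q=5^{-5}(1-\epsilon)$ with $0<\epsilon\le1$, and compute $\CT_y$ on the circle $y=4e^{i\theta}$, $|\theta|\le\pi$.
There $|v|\le1-\epsilon$, so $E$ is real-analytic on $[0,5^{-5})$.
Moreover, $|1-v|$ is comparable to $\epsilon+\theta^2$, and
$$1-v=\big(\epsilon+\tfrac25\theta^2\big)\big(1+O(\epsilon+|\theta|)\big),\qquad
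y\partial_y\log v=\frac{y-4}{1+y}=\tfrac45i\theta\big(1+O(\theta)\big).$$
The $q$-derivative of the integrand in~\eqref{trace_e} is therefore
$$\frac{c\,\theta^2}{(\epsilon+\frac25\theta^2)^2}+O\big((\epsilon+\theta^2)^{-1/2}\big)$$
for a constant $c\ne0$.
The coefficients of $I$ and $IJ$ are $O(5^{5d}d^{-2})$, so $I'$ and $Q'$ are $O(|\log\epsilon|)$ as $\epsilon\to0$.
We conclude that $|E'(q)|$ is comparable to $\epsilon^{-1/2}$.

The function $J$ is increasing on $[0,5^{-5}]$,
since it is a quotient of two series with nonnegative coefficients whose ratios increase.
Thus $0\le Q(q)\le1/\kappa$ on this interval.
Suppose $|g_d(k)|\le\kappa_1^d$ for all $d$ and $k\ne0$.
As $g_d(k)=0$ for $|k|>4d$, the left-hand side of~\eqref{trace_e} is then holomorphic for $|Q|<1/\kappa_1$.
It follows that $E'=O(Q')=O(|\log\epsilon|)$, a contradiction.
The claim now follows from Theorem~\ref{trees_thm}.
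\end{proof}

\section{Trees with one end}\label{tails_sec}

A \textsf{tail} is a block with one end, of order~1, and with an effective cycle.
Its \textsf{trace} is the pushforward of this cycle to~$S$.
The aim of this section is the following statement.

\begin{prp}\label{tail_prp}
For every $\kappa_1\in(1,\kappa)$, there exists a tail of some type $(D;1)$
whose trace $T$ does not contain~$B$ and whose covering number $\mu$ satisfies
$T\cdot H\ge\mu\,\kappa_1^{D+7}$.
\end{prp}

A \textsf{link} is a block with two ends and a nonzero effective cycle such that both maps $U\to S$ are \'etale.
It acts on curves in $S$ as a correspondence from the first end to the second.
Its \textsf{valence} is the degree of its cycle over the first end.
Links with matching ends can be composed.
The general conics in $X_2$ cover~$X_2$ and form a link $\Phi$ of type $(2;1,1)$.
The secant lines of~$B$ form a link $\Psi$ of type $(1;-1,-1)$, by the next lemma.
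In Lemmas~\ref{secant_lmm} and~\ref{expand_lmm}, we allow $B$ to be a very general member of $|sH|$ with $s=4$ or~$5$.

Let $\Sigma$ be the space of lines together with an ordering $p_1,\ldots,p_4$ of their intersection with~$S$
such that the divisor $p_3+p_4$ is contained in~$B$.
Let $\pi_j\colon\Sigma\to S$ be given by~$p_j$, and put $H_j=\pi_j^*H$.

\begin{lmm}\label{secant_lmm}
The maps $\pi_1$ and $\pi_2$ are finite.
If $H_1^2=4\delta_0$ and $H_1H_2=4\delta_1$ on~$\Sigma$, then $\delta_1\ge\frac{11}3\delta_0>0$.
\end{lmm}

\begin{proof}
The Jacobian of $B$ is simple by monodromy, and $B$ has no pencil of degree at most~3 because $K_B=\cO_B(s)$.
Projection from a point $p\in S$ has degree at most~3 on~$B$ and is thus birational on~$B$.
So finitely many lines in $\pi_1^{-1}(p)$ have $p\ne p_3,p_4$.
The others lie in the tangent plane of $S$ at~$p$ and are also finite in number.

On the fourfold of lines with an ordered intersection with~$S$,
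$$H_1^2H_3H_4=4(16-4)=48,\qquad H_1H_2H_3H_4=2\cdot4^4-6\cdot48-3\cdot16=176.$$
The second number counts the lines that meet four plane sections of~$S$,
less those through one or two of their pairwise intersection points.
The surface $\Sigma$ has class $sH_3(sH_4-\Delta)$, where $\Delta$ is the divisor $p_3=p_4$.
We have $H_3\Delta=H_3H_4-\sigma$, where $\sigma$ is the class of the lines in a plane.
Since $H_1^2\sigma=0$ and $H_1H_2\sigma=32$, we obtain $4\delta_0=48s^2-48s$ and $4\delta_1=176s^2-144s$.
\end{proof}

At a general point of any component of~$\Sigma$, the points $p_1,p_2$ are not on~$B$,
and they are distinct by Lemma~\ref{isotropy_lmm}.
The logarithmic normal bundle of the line is generated at~$p_1$.
Thus a dense open subset of $\Sigma$ is a link~$\Psi$ of valence~$\delta_0$.

\begin{lmm}\label{expand_lmm}
Let $\Theta$ be the composition of $\Psi$, applied first, with a link whose ends have order~1.
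If $\delta$ is the valence of~$\Theta$, then
$\Theta(\Gamma)\cdot H\ge\frac32\delta\,\Gamma\cdot H$
for all but finitely many irreducible curves $\Gamma\subset S$.
\end{lmm}

\begin{proof}
We work in the direct limit of the real N\'eron-Severi groups of the blowups of~$S$.
Generically finite maps act on such limits by pullback and pushforward and preserve nef classes.
If $\beta\ne0$ is nef, then $\beta-\frac{\beta^2}{2\beta\cdot H}H$ is pseudoeffective.
These facts are proved in \cite[Sections~1,2]{BFJ}.

Let $\alpha$ be the pullback of $H$ by the second link, which has valence $\delta/\delta_0$.
Write $\alpha=aH+\alpha'$ with $\alpha'\cdot H=0$.
By Lemma~\ref{isotropy_lmm} and the Hodge index theorem on each component of that link, $a\ge\delta/\delta_0$.
Since $\alpha$ is nef, $-\alpha'^2\le4a^2$.

Because $\pi_1$ and $\pi_2$ are finite, each component of $\Sigma$ takes $H$ to a multiple of~$H$, in either direction.
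Hence $\Psi^*H=\delta_1H$, and the classes $\pi_1^*\alpha''$ and $\pi_2^*\alpha''$ are orthogonal to $H_1$
on each component whenever $\alpha''\cdot H=0$.
The intersection form is negative definite on the classes with this property.
By the Cauchy-Schwarz inequality, $-(\Psi^*\alpha')^2\le-\delta_0^2\alpha'^2$.
The nef class $\beta=\Theta^*H=a\delta_1H+\Psi^*\alpha'$ thus satisfies
$$\frac{\beta^2}{2\beta\cdot H}\ge\frac{a(\delta_1^2-\delta_0^2)}{2\delta_1}\ge\frac{56}{33}\,\delta.$$
So $\beta-\frac32\delta H$ is big.
It is therefore nonnegative on the proper transforms of all but finitely many curves.
\end{proof}

\begin{lmm}\label{seed_lmm}
On either side of~$S$, there are tails whose traces are multiples of irreducible curves of arbitrarily large degree.
\end{lmm}

\begin{proof}
Specialize $B$ to $B'\cup B''$, with $B'\in|4H|$ and $B''\in|H|$ very general.
Let $\Theta$ be the link of secant lines of~$B'$, followed by~$\Phi$.
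No iterated image of $B''$ contains one of the exceptional curves of Lemma~\ref{expand_lmm}.
Thus $\Theta^j$ has a component on which $H_1H_2\ge(3/2)^jH_2^2$,
where $H_1,H_2$ now refer to the two ends of~$\Theta^j$.
The preimage of $B''$ in this component is irreducible by Bertini's theorem.
It maps onto its image at the second end with degree at most $H_2^2/4$,
so this image has degree at least $4(3/2)^j$.

The chains of lines and conics that start on $B''$ are cut out transversally
by incidence conditions at smooth points of $B'\cup B''$.
They therefore deform to a tail for very general~$B$.
The property that a germ of its trace lies on no curve of a given degree is open.
Composing with $\Psi$ gives tails on the other side.
\end{proof}

\begin{lmm}\label{convert_lmm}
For every $k\in\Z^+$, there are links $\Lambda_1$ and $\Lambda_2$ with ends of types $(-1,-k)$ and $(k,1)$.
\end{lmm}

\begin{proof}
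Since $X_i$ is rationally connected, it contains rational curves with any prescribed jets at two points
and with arbitrarily positive normal bundle \cite{Ko,HT}.
We prescribe contact of orders $k$ and~1 with~$S$.
A general such curve is an immersion, is transverse to $S$ elsewhere, and has nef logarithmic normal bundle~$N$.
We close its other ends, one at a time, by tails from Lemma~\ref{seed_lmm}.

Closing an end replaces $N$ by the subsheaf of sections whose value at this end is tangent to the trace.
The result is again nef, unless $N=\cO(a)\oplus\cO$ and the tangent line of the trace is the fiber of~$\cO(a)$.
If this happens at all points over the trace, and the trace is not one of finitely many curves,
then the fibers of $\cO(a)$ sweep out a surface in $\P(TS)$ and the trace is an integral curve of the resulting web.
The algebraic integral curves of a web have bounded degree by Jouanolou's theorem~\cite{Jo}.
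So a tail with a trace of large degree keeps $N$ nef.
When two ends remain, $N$ is trivial and we have a link.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tail_prp}]
Choose $d$ and $k$ as in Proposition~\ref{growth_prp}, and put $\lambda=|\lambda_d(k)|$.
Take the dominant components of $\ev(\M_d(k,-k))$ on which the virtual cycle has the sign of~$\lambda_d(k)$.
By Lemma~\ref{isotropy_lmm}, a dense open subset of their union, with its preimage in $\M_d(k,-k)$, is a block~$M$.
For even~$n$, its power $M^n$ is a link of valence at least~$\lambda^n$.
Let $\Theta$ be the composition of $\Psi,\Phi,\Lambda_1,M^n,\Lambda_2$, in this order.
It has type $(nd+c_0;-1,1)$, with $c_0$ independent of~$n$, and valence $\delta\ge\lambda^n$.

Let $\cB$ be the union of $B$ and the exceptional curves of Lemma~\ref{expand_lmm}, and let $b$ be its degree.
Start with a tail whose trace $T_0$ is $m_0$ times an irreducible curve of degree greater than~$2b$.
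Repeatedly glue $\Theta$ to the tail, and delete the components that map to~$\cB$.
Denote the successive traces by~$T_r$.
Since $\Theta$ has degree $\delta$ over its second end as well,
every curve has multiplicity at most $m_0\delta^r$ in $T_r$, even before the deletion. Thus
$$T_{r+1}\cdot H\ge\tfrac32\delta\,T_r\cdot H-m_0\delta^{r+1}b.$$
By induction, $T_r\cdot H\ge2m_0b\,\delta^r\ge\lambda^{nr}$.
The $r$-th tail has degree $D=r(nd+c_0)+c_1$, with $c_1$ independent of~$r$.

We next bound its covering number.
We may assume that no gluing node maps to~$B$.
Given a stable map, there are at most $D$ choices for the node at which the initial tail is attached.
This choice determines the path from that node to the end.
The gluing nodes on the path are then determined by the degrees of the subcurves beyond them,
because any two nodes that map to $S-B$ and are of the kind in Lemma~\ref{glue_lmm} are separated by a subcurve of positive degree.
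The remaining choices concern only the initial tail and the copies of $\Psi,\Phi,\Lambda_1,\Lambda_2$.
Thus $\mu\le C_1DC_0^r$, with $C_0$ independent of $n$ and~$r$, and $C_1$ independent of~$r$.
Since $\lambda>\kappa_1^d$, we can choose $n$ with $\lambda^n>C_0\kappa_1^{nd+c_0}$.
The claim then holds for large~$r$.
\end{proof}

\section{Rigid curves with general jets}\label{handles_sec}

We now specialize $f$ to a product $\ell g$ of a linear form and a quartic form in~$x$, with $(G,\ell,g)$ very general.
We write $G$ also for its restriction to $\P^3$. Let
$$X_\infty=\{wG(x)=\ell(x)g(x)\}\subset\P^4,\qquad P=\{w=\ell=0,\ G\ne0\}\subset X_\infty.$$
A \textsf{handle} is a smooth rational curve in $\P^3$ that meets $S$ transversally,
only at smooth points of $S\cap\{\ell g=0\}$, and whose lift to $X_\infty$ is rigid.
The lift lies in the smooth locus of~$X_\infty$.
Its normal bundle consists of the normal fields in $\P^3$ that preserve the incidences with $S\cap\{\ell g=0\}$.
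A \textsf{site} of a handle is a point at which it meets $P$ transversally.
Denote by $\mathcal J_N$ the smooth irreducible variety of $N$-jets of arcs in $X_\infty$ based at points of~$P$.

\begin{prp}\label{handle_prp}
Let $\mathcal J^\circ\subset\mathcal J_N$ be a dense Zariski open subset.
For every sufficiently large~$e$, there is a handle of degree~$e$ with at least $e/6$ sites
at which its jet, in a suitable local coordinate, lies in~$\mathcal J^\circ$.
\end{prp}

By~\cite{Mo}, there is a smooth rational curve $C$ of any degree~$e$ on some smooth quartic surface $\{K=0\}$.
Let $\chi\in H^0(\cO_C(4H))^*$ be the class of the extension
$$0\longrightarrow\cO_{\P^1}(-2)\longrightarrow N_{C/\P^3}\longrightarrow\cO_C(4H)\longrightarrow0.$$
It does not vanish on all quartic forms.
Indeed, its value on a quartic is the obstruction to keeping the class of $C$ of type $(1,1)$
in the corresponding deformation of the surface, and this class is not a multiple of~$H$.
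For a cubic form~$c$, let $N_c\subset N_{C/\P^3}$ be the preimage of $c\cdot\cO_C(H)$.

\begin{lmm}\label{balanced_lmm}
Fix $a\in\Z^+$. If $e$ is sufficiently large and $c$ is general, then both summands of $N_c$ have degree at least~$a$.
\end{lmm}

\begin{proof}
The bundle $N_c$ has degree $e-2$.
If it has a summand of degree less than~$a$,
the other summand maps to $\cO_C(H)$ by a nonzero binary form $p_c$ of degree at most $a+1$.
Then $\chi$ vanishes on all multiples of~$cp_c$.
Suppose this happens for a basis of the 20-dimensional space of cubics.
Taking the product of the forms~$p_c$, we obtain a form $p$ of degree $R=20(a+1)$
such that $\chi$ vanishes on all multiples of $cp$ for all cubics~$c$.

Write $\Omega_{\P^3}(H)|_C=\bigoplus\cO(-a_i)$, with $0\le a_1\le a_2\le a_3$ and $\sum a_i=e$.
If $a_3>e-R$, then $a_1+a_2<R$.
The first two summands then define a family of lines that sweeps out a surface of degree less than~$R$ containing~$C$.
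The quartic surface is not ruled, so $e<4R$.

If $a_3\le e-R$, the linear forms multiply $H^0(\cO(j))$ onto $H^0(\cO(j+e))$ for all $j\ge e-R$.
So $\chi$ vanishes on all multiples of~$p$, and $\cO(4e-R)$ lifts to a subsheaf of $N_{C/\P^3}$.
This bundle then has a quotient line bundle of degree less than~$R$.
As $N_{C/\P^3}(-H)$ is globally generated, $e<R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{handle_prp}]
Describe the jet of a curve at a site by the $N$-jets of two affine coordinates as functions of $\ell/x_1$.
It suffices to show the following for any fixed~$N'$ and all large~$e$.
There is a handle with at least $e/3$ sites, of which fewer than $e/6$ have their jets on
any one hypersurface of degree~$N'$ in $\C^{2N+2}$.
This property is open in $(G,\ell,g)$, so we may verify it for a special triple.
After increasing~$N'$, we may also replace the two affine coordinates by rational functions of bounded degree
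that, together with $\ell/x_1$, are algebraically independent.

(1) Choose $\ell,\ell',c$ and the coordinates generally, with $\ell'$ linear, and put $G=K+\ell c$.
Then $C$ meets $S$ transversally at the $3e$ zeros of~$c$ and at the zeros $p_1,\ldots,p_e$ of~$\ell$.
The normal fields that preserve the incidences with $S\cap\{c=0\}$ form~$N_c$.
Those that also preserve the incidences with $S\cap\{\ell=0\}$ form an extension of $\cO$ by $\cO(-2)$
with class $\chi(\ell c)\ne0$, that is, $\cO(-1)^{\oplus2}$.
Hence $H^0(N_c)$ has a basis $\sigma_1,\ldots,\sigma_e$ such that
the image of $\sigma_i$ in $\cO_C(H)$ equals $\ell'$ at~$p_i$ and vanishes at the other~$p_j$.

Let $g=(\ell+\tau\ell')c$, with $\tau$ small.
For each $\xi\in\{0,1\}^e$, the curve $C$ has a unique deformation $C_{\xi,\tau}$
that keeps its incidences with $S\cap\{c=0\}$ and meets $S\cap\{\ell+\xi_i\tau\ell'=0\}$ near~$p_i$.
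Its derivative at $\tau=0$ is $\sum\xi_i\sigma_i$.
For $\tau\ne0$, it is a handle with a site near each $p_i$ such that $\xi_i=1$.

At these sites, we use the functions $G/((\ell+\tau\ell')x_1^3)$ and $x_2/x_1$.
The numerator and the denominator of the first have a common simple zero on $C_{\xi,\tau}$ near~$p_i$.
So the jets of both functions are holomorphic at $\tau=0$.
Their $\tau$-derivatives there are affine functions of the $(N+1)$-jet of $\sum\xi_j\sigma_j$ at~$p_i$.
The linear part of this dependence is onto, on the jets whose $\cO_C(H)$-component vanishes at~$p_i$.

(2) Let $n$ be the dimension of the space of polynomials of degree at most $N'$ on $\C^{2N+2}$.
The $n$-tuples of points that lie on a hypersurface of degree~$N'$
are the zeros of a nonzero determinant on $V=(\C^{2N+2})^n$.
Fix an $n$-element set $\mathbf i\subset\{1,\ldots,e\}$, put $\xi_i=1$ for $i\in\mathbf i$,
and choose the other $\xi_j$ uniformly and independently.
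The $\tau$-derivative of the tuple of jets at the sites in $\mathbf i$ has the form
$v_0+\sum_{j\notin\mathbf i}\xi_jv_j$.

By Lemma~\ref{balanced_lmm}, the sections of $N_c$ that vanish at any bounded number of the points $p_j$, $j\notin\mathbf i$,
realize all $(N+1)$-jets at the points in~$\mathbf i$.
Thus the vectors $v_j$ span~$V$, and they still do so after any bounded number of them are removed.
It follows that they contain $\rho$ disjoint bases of~$V$, where $\rho\to\infty$ as $e\to\infty$, uniformly in~$\mathbf i$.

Let $\Pi$ be the lowest-order term in the Taylor expansion of the determinant at the tuple of jets for $\tau=0$.
Its degree $\delta$ is at most~$nN'$.
If $\delta>0$, we can pick one vector from each of any $\delta$ bases so that the polarization of $\Pi$ does not vanish on them.
So the multilinear polynomial in $\xi$ that represents $\Pi(v_0+\sum\xi_jv_j)$
contains at least $\lfloor\rho/\delta\rfloor$ monomials of top degree in disjoint sets of variables.
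The polynomial Littlewood-Offord inequality of Razborov and Viola, see \cite[Theorem~1.3]{MNV},
says that a polynomial of bounded degree with many such monomials vanishes with probability tending to~0.
When it does not vanish, the determinant is nonzero for small $\tau\ne0$.

Thus, for a uniformly random~$\xi$, the expected number of $n$-element sets of sites
whose jets lie on a hypersurface of degree~$N'$ is $o(e^n)$.
For large~$e$, there is therefore a choice of $\xi$ with at least $e/3$ sites and with
fewer than $\binom{\lceil e/6\rceil}{n}$ such sets. This choice has the required property.
\end{proof}

\section{Rigidity near a comb}\label{rigid_sec}

A \textsf{comb} is a genus~0 stable map to $\P^4$ that consists of the lift of a handle
and of arbitrary connected curves, its \textsf{teeth}, attached at distinct sites.
The next statement makes no assumption on the deformation theory of the teeth.

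\begin{prp}\label{rigid_prp}
Let $D_0\in\Z^+$, and let $X_\nu=\{F_\nu=0\}$ be very general quintics converging to~$X_\infty$.
Suppose $R_1,\ldots,R_{D_0}$ are finite.
After passing to a subsequence, there is a dense Zariski open subset $\mathcal J^\circ\subset\mathcal J_{4D_0}$
with the following property.
Suppose genus~0 stable maps $u_\nu$ to $X_\nu$ converge to a comb whose teeth have degree at most $D_0$
and are attached at sites with jets in~$\mathcal J^\circ$.
Then $u_\nu$ is the normalization of a rigid curve for all large~$\nu$.
\end{prp}

The proof uses a form of Thom's condition at a general point.

\begin{lmm}\label{Thom_lmm}
Let $V_\nu\subset\C^M$ be smooth locally closed subvarieties of bounded degree,
and let $\mathcal J\subset\C^M$ be a smooth irreducible locally closed subvariety.
After passing to a subsequence, there is a dense Zariski open subset $\mathcal J^\circ\subset\mathcal J$
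with the following property.
If $v_\nu\in V_\nu$ converge, along any further subsequence, to $v\in\mathcal J^\circ$,
then every vector in $T_v\mathcal J$ is a limit of vectors in $T_{v_\nu}V_\nu$.
\end{lmm}

\begin{proof}
The conormal varieties of the closures of the $V_\nu$ in $\P^M$ have bounded degree, so we may assume that they converge as cycles.
The support of the limit is a union of conormal varieties~\cite{Kl}.
The contact form vanishes on each of its subvarieties, and in particular on its part over~$\mathcal J$.
So over a general point $v\in\mathcal J$, it consists of covectors that annihilate $T_v\mathcal J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid_prp}]
(1) Let $Z_\nu\subset X_\nu$ be the union of the rational curves of degree at most~$D_0$.
It is a curve of degree independent of~$\nu$.
We list the coordinates as $(x_1;x_2,x_3,x_4,w)$ and consider only points of $P$ with $x_1\ne0$.

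Fix $D\in\{0,\ldots,D_0\}$.
Consider the affine space of tuples $(z_0,a,b,r,\bar h)$ of the following kind.
The entry $z_0$ is a number, $a$ and $b$ are monic polynomials in~$z$ of degrees $D$ and $4D+1$,
and $r$ and $\bar h$ are $\C^4$-valued polynomials of degrees less than $D$ and $4D+1$.
Put $\bar x=(a;a\bar h+r)$.
Let $V_\nu$ be the subvariety defined by
\begin{equation}\label{model_e}
b(z_0)=0,\qquad F_\nu(\bar x)\equiv0\pmod b.
\end{equation}
Partition it into a bounded number of smooth strata of bounded degree,
so that on each stratum $\bar x(z_0)$ either avoids the cone over $Z_\nu$ or stays in one smooth stratum of this cone.
The tuples $(0,z^D,z^{4D+1},0,\bar h)$ in which $\bar h$ is the jet of an arc in $X_\infty$ based on~$P$
form a copy of an open subset of~$\mathcal J_{4D}$.
We apply Lemma~\ref{Thom_lmm} to this variety and to each stratum, for every~$D$.
Let $\mathcal J^\circ$ be the intersection of the preimages in $\mathcal J_{4D_0}$ of the resulting open sets.

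(2) Let $C$ be the handle of the limiting comb.
The domain of $u_\nu$ has one component on which the map, $\phi_\nu\colon\P^1\to X_\nu$,
converges to $C$ away from the sites that carry teeth.
The other components map to~$Z_\nu$ and are attached at points tending to these sites.
Fix one such site, with a coordinate $z$ in which the jet of $C$ lies in~$\mathcal J^\circ$, and a small disk around it.
If other components are attached in this disk, let $z_0$ be one of the points of attachment. Otherwise put $z_0=0$.

It suffices to prove the claim along a subsequence.
So we may assume that on the disk $\phi_\nu$ is given by a nowhere zero tuple of holomorphic functions
that converges to $z^D$ times the tuple $(1;h_C)$ describing~$C$, for some $D\le D_0$.
By Weierstrass preparation and division, we can take this tuple to be
$$x=(a;ah+r),\qquad\text{with}\qquad a\to z^D,\quad r\to0,\quad h\to h_C.$$
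The $w$-derivative of the equation of $X_\infty$ is $G$, which does not vanish on~$P$.
Hence $(z-z_0)\,\partial_wF_\nu(x)$ is a unit times a monic polynomial $b\to z^{4D+1}$.
Write $h=\bar h+bh'$, with $\deg\bar h\le4D$ and $h'$ bounded.
The tuple $(z_0,a,b,r,\bar h)$ lies in~$V_\nu$ and converges to the jet of~$C$.

Given a vector tangent to $P$ at the site, lift it to a tangent vector of~$\mathcal J_{4D}$.
By Lemma~\ref{Thom_lmm}, the latter is a limit of vectors
$(\delta z_0,\delta a,\delta b,\delta r,\delta\bar h)$ tangent to the strata of our tuples.
Keeping $h'$ fixed, we obtain a holomorphic variation $\delta x$ of~$x$.
The congruence in~\eqref{model_e} holds to first order and $F_\nu(x)=0$, so $\nd F_\nu(\delta x)$ is divisible by~$b$.
We subtract from the $w$-component of $\delta x$ the function $\nd F_\nu(\delta x)/\partial_wF_\nu(x)$,
which is holomorphic and vanishes at~$z_0$.
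The result is a holomorphic section of $\phi_\nu^*TX_\nu$ over the whole disk.
Away from the center, these sections converge to a holomorphic section of $TX_\infty|_C$
whose value at the site is the given vector.

(3) Starting from a basis of the tangent plane of~$P$, we obtain two such sections $s_1,s_2$.
After shrinking the disk, their limits frame the normal bundle of~$C$ over it.
Let $N_\nu=\phi_\nu^*TX_\nu/T\P^1$.
Define a vector bundle $N_\nu'$ by gluing $N_\nu$ outside of the disks to $\cO^{\oplus2}$ on each disk, by means of $(s_1,s_2)$.
It comes with an injection $N'_\nu\to N_\nu$.
Its transition functions converge to those of the normal bundle of~$C$.
Hence $N'_\nu\cong\cO(-1)^{\oplus2}$ for large~$\nu$.

Since $c_1(X_\nu)=0$, the sheaf $N_\nu$ has Euler characteristic~0, as does~$N'_\nu$.
The injection is therefore an isomorphism.
Thus $\phi_\nu$ is an immersion with normal bundle $\cO(-1)^{\oplus2}$, and $s_1,s_2$ frame this bundle at~$z_0$.
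If another component were attached at~$z_0$, the choice of the strata would force
$s_i(z_0)+\delta_iz_0\,\phi_\nu'(z_0)$ to be tangent to one stratum of the curve~$Z_\nu$, for $i=1,2$.
The two normal vectors would then be dependent.
So $u_\nu=\phi_\nu$. An immersion of $\P^1$ is birational onto its image.
\end{proof}

\section{Proof of Theorem~\ref{main_thm} and Corollary~\ref{exact_crl}}\label{mainpf_sec}

In this section, we join the tails of Section~\ref{tails_sec} to the handles of Section~\ref{handles_sec}
and apply Proposition~\ref{rigid_prp}.
We then prove the upper bound.

Fix $\kappa_1\in(1,\kappa)$.
Let $(G,\ell,g,f')$ be very general, with $f'$ a quintic form, and put $f_\tau=\ell g+\tau f'$.
The surface $S$ does not depend on~$\tau$.
Let $\gamma=S\cap\{\ell=0\}$. We call the 16 zeros of $g$ on $\gamma$ the \textsf{crossings}.

For $\tau_\nu=1/\nu$, the pair $(G,f_{\tau_\nu})$ is very general.
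By Proposition~\ref{tail_prp} and conjugation, we obtain tails for these pairs, with traces~$T_\nu$.
Their degree~$D$, their covering number~$\mu$,
and the degrees and multiplicities of the components of $T_\nu$ do not depend on~$\nu$.
Put $W=T_\nu\cdot H$.
There are finite subsets $\Xi_\nu\subset S$, of constant cardinality,
such that the $\nu$-th tail is proper over $S-\Xi_\nu$ and $\Xi_\nu$ contains the zeros of $f_{\tau_\nu}$ on~$T_\nu$.

We pass to a subsequence along which the components of $T_\nu$ converge, and denote the limit cycle by~$T_\infty$.
We also arrange that the points of $\Xi_\nu$ are represented by vectors $p_\nu\in\C^4$ with nonzero limits~$p$,
and that $\ell(p_\nu)/\tau_\nu$ converges in $\C\cup\{\infty\}$.

Suppose such a limit $p$ lies on~$\gamma$.
For general $y\in P$, the line $x(\zeta)=p+\zeta y$ meets $\gamma$ at three further distinct points $\zeta_1,\zeta_2,\zeta_3$,
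none of them a crossing.
Let $\psi_p(y)$ be the value at $\zeta=0$ of the quadratic polynomial that agrees with $-f'(x(\zeta))/g(x(\zeta))$ at these three points.
We claim that $\psi_p$ is not constant.
There is a line through~$p$ that is transverse to~$\gamma$ and contains exactly one crossing other than~$p$.
Otherwise, the crossings would depend on at most $1+8$ parameters, whereas $|\cO_\gamma(4H)|$ has dimension~13.
The function $\psi_p$ has a pole along this line.

Let $P^\circ\subset P$ be a dense open set of points $y$ such that
\begin{itemize}
\item[(a)] $\psi_p(y)$ is defined and differs from $\lim\ell(p_\nu)/\tau_\nu$ for each of the sequences $p_\nu\to p\in\gamma$ above;
\item[(b)] each line from $y$ to a crossing meets $\gamma$ at three further distinct points,
none of which is a crossing or lies on a component of $T_\infty$ other than~$\gamma$.
\end{itemize}

\begin{lmm}\label{comb_lmm}
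Let $C$ be a handle of degree $e>D+1$, and let $y_1,\ldots,y_m\in P^\circ$ be distinct sites of~$C$.
For all large~$\nu$, there is a proper \'etale map $\U_\nu\to\M_{e+m(D+1)}(\emptyset)$ for the pair $(G,f_{\tau_\nu})$
with virtual degree at least $W^m$ and with fibers of cardinality at most~$\mu^m$.
Each point of $\U_\nu$ consists of a vertex in~$X_1$ and $m$ tails.
As $\nu\to\infty$, the images of these vertices in $\P^3$ approach the unions of $C$ with one line through each~$y_j$.
\end{lmm}

\begin{proof}
(1) A point $(p_1,\ldots,p_m)\in\gamma^m$ determines the $m$-pointed stable map $C\cup L_1\cup\ldots\cup L_m$ to~$\P^3$,
where $L_j$ is the line from $y_j$ to~$p_j$.
Take a small neighborhood of this compact family in the space of stable maps to $\P^3$ whose $m$ marked points map to~$S$.
It is smooth of dimension $4(e+m)$.
Let $\cN_\tau$ be the subspace on which $f_\tau$ vanishes on the divisor $\{G=0\}-\sum p_j$.
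We call the points of this divisor \textsf{constrained}.
The space $\cN_\tau$ is the zero locus of a section of a vector bundle of rank $4(e+m)-m$, and $\cN_0\supset\gamma^m$.

On the part of the domain near $L_j$, including a small disk around~$y_j$, the form $\ell$ has degree~2. Therefore:
\begin{itemize}
\item[$(*)$] if $\ell$ has three zeros on this part, then the $j$-th node is not smoothed,
and the $j$-th line lies in the plane $\ell=0$.
\end{itemize}
We show that $\cN_0$ has dimension~$m$ near each point of~$\gamma^m$.
If no constrained point of $L_j$ is a crossing, then $(*)$ applies at all nearby points of~$\cN_0$.
If one is a crossing, it either stays on~$\gamma$, and $(*)$ applies again, or it stays on $S\cap\{g=0\}$.
Each line to which $(*)$ applies contributes one parameter and can be removed.
Suppose $r$ lines remain.
The locus on which none of their $r$ nodes is smoothed has codimension at most~$r$.
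It is a single point, because the handle is rigid and each line must join its site to its crossing.
So the remaining curve depends on at most $r$ parameters.
It follows that $\cN_\tau$ is a local complete intersection of dimension~$m$ for all small~$\tau$.

(2) We impose the $m$ divisorial conditions $p_j\in T_\infty$ on~$\cN_0$.
If a constrained point of $L_j$ is near a crossing, then $p_j\in\gamma$ by~(b).
Together with the other two constrained points, it gives three zeros of~$\ell$.
So $(*)$ applies for all~$j$, and the solutions form a compact subset of~$\gamma^m$.
Their intersection number is thus defined.
We compute it by moving each component of~$T_\infty$, independently for each~$j$,
to a nearby general member of its linear system.
Every component of $\cN_0$ then contributes nonnegatively, and $\gamma^m$ contributes at least~$W^m$.
For large~$\nu$, the conditions $p_j\in T_\nu$ therefore cut out a compact subset of $\cN_{\tau_\nu}$
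with intersection number at least~$W^m$. These subsets approach $\gamma^m$ as $\nu\to\infty$.

(3) On these subsets, $p_j\notin\Xi_\nu$ for large~$\nu$.
Suppose on the contrary that $p_j=p_\nu\to p$ along a subsequence.
Parametrize the component that carries $p_j$ by polynomials $x_\nu(\zeta)$ such that
$x_\nu(0)=p_\nu$ and $x_\nu(\zeta)\to p+\zeta y_j$.
All but at most two roots of $\ell(x_\nu(\zeta))$ tend to infinity, unless this polynomial is zero.
So it is the product of a polynomial of degree at most~2 and a factor that tends to~1.
At the three constrained points, it equals $-\tau_\nu f'/g$.
Hence $\ell(p_\nu)/\tau_\nu\to\psi_p(y_j)$, contrary to~(a).

In particular, $f_{\tau_\nu}(p_j)\ne0$.
Near the subset in~(2), the space $\cN_{\tau_\nu}$ is therefore an open part of the moduli space of
relative stable maps to $(X_1,S)$ with $m$ clean ends of order~1.
Its virtual class is its fundamental class, since it has the expected dimension.
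Let $\U_\nu$ be obtained by gluing a tail to each end.
It is compact by~(2) and the properness of the tail over $S-\Xi_\nu$.
By Lemma~\ref{glue_lmm}, it is \'etale over $\M_{e+m(D+1)}(\emptyset)$ and has virtual degree at least~$W^m$.
The vertex in $\cN_{\tau_\nu}$ can be recovered from the stable map, as it contains the only component of degree greater than~$D+1$.
This gives the bound on the fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Put $D_0=D+1$, and suppose $R_1,\ldots,R_{D_0}$ are finite.
There are countably many handles, and so countably many choices of $(C,y_1,\ldots,y_m)$ in Lemma~\ref{comb_lmm}.
Enumerate them.
For each~$\nu$, choose $t_\nu\in\Q^*$ with $|t_\nu|<1/\nu$ so small that the following holds
for each of the first $\nu$ choices for which $\U_\nu$ is defined.
Lemma~\ref{closed_lmm} applies to $\U_\nu$ at $t=t_\nu$,
and the stable maps it describes are within $1/\nu$ of the image of~$\U_\nu$.
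We measure distances in fixed metrics on the spaces of stable maps to $\P^3$ and to~$\P^4$, with the coordinates $x$ and $(w,x)$.

Let $X_\nu$ be the quintic~\eqref{wmodel_e} with $f=f_{\tau_\nu}$ and $t=t_\nu$.
It is very general, and $X_\nu\to X_\infty$.
For any fixed choice, every limit of the corresponding stable maps to $X_\nu$ is a comb
with handle~$C$ and teeth at $y_1,\ldots,y_m$.
Each tooth has degree $D+1$, as we see by counting the zeros of a general linear form in~$x$.
Pass to a subsequence and choose $\mathcal J^\circ$ as in Proposition~\ref{rigid_prp}.
Shrink $\mathcal J^\circ$ so that it lies over~$P^\circ$.

Given a large integer~$d$, put $m=\lfloor d/(D+7)\rfloor$ and $e=d-m(D+1)\ge6m$.
By Proposition~\ref{handle_prp}, there is a handle of degree $e$ with $m$ sites whose jets lie in~$\mathcal J^\circ$.
By Proposition~\ref{rigid_prp}, for large $\nu$ all stable maps to $X_\nu$ associated with this choice
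are normalizations of rigid curves.
Lemmas~\ref{closed_lmm} and~\ref{comb_lmm} and Proposition~\ref{tail_prp} now give
$$r_d\ge(W/\mu)^m\ge\kappa_1^{(D+7)m}\ge\kappa_1^{d-D-7}.$$
Applying this with a slightly larger $\kappa_1$ proves the theorem.
\end{proof}

For the upper bound, we perturb the complex structure near the curves by the regluing construction of~\cite{Pa}.

\begin{lmm}\label{upper_lmm}
If $R_1,\ldots,R_d$ are finite, then $R_d\le n_d$.
\end{lmm}

\begin{proof}
Let $Z\subset X$ be the union of the rational curves of degree at most~$d$.
Around a general point of each component, choose a coordinate box $\{|z|<3,\,|v|<1\}\subset\C\times\C^2$
in which $Z=\{v=0\}$.
Reglue a neighborhood of $Z$ over the annuli $1<|z|<2$ by $(z,v)\mapsto(z,v+\phi(z,v))$, with $\phi$ holomorphic and small.
The new complex structure extends, after shrinking the neighborhood,
to a tame almost complex structure on~$X$ that is close to the original one.
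By Gromov compactness, all of its spheres of degree at most $d$ lie in this neighborhood.

Let $u$ be one simple sphere, or a union of two with different images.
Over a general circle in one of the annuli, the sheets of $u$ are disjoint graphs.
They can be separated by polynomials in $z^{\pm1}$ and~$v$.
So no nonzero meromorphic section of the conormal sheaf of~$u$, twisted by the canonical bundle,
pairs to zero with all variations of~$\phi$.
By Serre duality, the universal moduli space is smooth,
and the evaluation at two points and the evaluation of a 1-jet are submersions on it.
By the Sard-Smale theorem, for general~$\phi$ all simple spheres of degree at most $d$ are embedded,
are pairwise disjoint, and have normal bundle $\cO(-1)^{\oplus2}$.

The $k$-fold covers of such a sphere contribute $k^{-3}$ to the Gromov-Witten invariants~\cite{Vo1},
whose symplectic and algebraic definitions agree~\cite{Si}.
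So there are exactly $n_d$ simple spheres of degree~$d$.
The normalization of each rational curve of degree $d$ on $X$ is an isolated zero of a holomorphic Fredholm map of index~0.
It therefore persists as at least one of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact_crl}]
By Lemma~\ref{upper_lmm}, $0\le r_d\le R_d\le n_d\le N_d$ for all~$d$.
Since $J$ is increasing, $Q$ maps $[0,5^{-5})$ onto $[0,1/\kappa)$ with positive derivative.
The right-hand side of~\eqref{mirror_e} is thus analytic in~$Q$ along $[0,1/\kappa)$.
A power series with nonnegative coefficients is singular at its radius of convergence.
Hence $\limsup N_d^{1/d}\le\kappa$.
By Theorem~\ref{main_thm}, $\liminf r_d^{1/d}\ge\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} E.~Ballico and C.~Fontanari,
{\it Finiteness of rational curves of degree 12 on a general quintic threefold}, arXiv:1607.07994

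\bibitem{BFJ} S.~Boucksom, C.~Favre, and M.~Jonsson,
{\it Degree growth of meromorphic surface maps}, Duke Math.~J.~141 (2008), 519--538

\bibitem{CdGP} P.~Candelas, X.~de la Ossa, P.~Green, and L.~Parkes,
{\it A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory},
Nuclear Phys.~B359 (1991), 21--74

\bibitem{Cl} H.~Clemens,
{\it Homological equivalence, modulo algebraic equivalence, is not finitely generated},
Publ.~Math.~IH\'ES 58 (1983), 19--38

\bibitem{CZ} Y.~Cooper and A.~Zinger,
{\it Mirror symmetry for stable quotients invariants}, Michigan Math.~J.~63 (2014), 571--621

\bibitem{Co} E.~Cotterill,
{\it Rational curves of degree 10 on a general quintic threefold}, math/0412002;
{\it Rational curves of degree 11 on a general quintic threefold}, arXiv:0711.2758

\bibitem{CK} D.~Cox and S.~Katz, {\it Mirror Symmetry and Algebraic Geometry}, AMS, 1999

\bibitem{DHT} C.~Doran, A.~Harder, and A.~Thompson,
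{\it Mirror symmetry, Tyurin degenerations and fibrations on Calabi-Yau manifolds}, arXiv:1601.08110

\bibitem{DKY} C.~Doran, J.~Kostiuk, and F.~You,
{\it The Doran-Harder-Thompson conjecture for toric complete intersections}, arXiv:1910.11955

\bibitem{Gi} A.~Givental,
{\it Equivariant Gromov-Witten invariants}, IMRN (1996), no.~13, 613--663;
{\it A mirror theorem for toric complete intersections}, Progr.~Math.~160 (1998), 141--175

\bibitem{GRZ} T.~Gr\"afnitz, H.~Ruddat, and E.~Zaslow,
{\it The proper Landau-Ginzburg potential is the open mirror map}, Adv.~Math.~447 (2024)

\bibitem{GPS} M.~Gross, R.~Pandharipande, and B.~Siebert,
{\it The tropical vertex}, Duke Math.~J.~153 (2010), 297--362

\bibitem{HT} B.~Hassett and Y.~Tschinkel,
{\it Weak approximation over function fields}, Invent.~Math.~163 (2006), 171--190

\bibitem{JK} T.~Johnsen and S.~Kleiman,
{\it Rational curves of degree at most 9 on a general quintic threefold}, alg-geom/9510015

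\bibitem{Jo} J.-P.~Jouanolou,
{\it Hypersurfaces solutions d'une \'equation de Pfaff analytique}, Math.~Ann.~232 (1978), 239--245

\bibitem{Ka} S.~Katz,
{\it On the finiteness of rational curves on quintic threefolds}, Compositio Math.~60 (1986), 151--162

\bibitem{KY} S.~Keel and T.~Y.~Yu,
{\it The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus},
Ann.~of Math.~198 (2023), 419--536

\bibitem{KL} Y.-H.~Kiem and J.~Li,
{\it Localizing virtual cycles by cosections}, J.~Amer.~Math.~Soc.~26 (2013), 1025--1050

\bibitem{KLR} B.~Kim, H.~Lho, and H.~Ruddat,
{\it The degeneration formula for stable log maps}, Manuscripta Math.~170 (2023), 63--107

\bibitem{Kl} S.~Kleiman, {\it About the conormal scheme}, Lecture Notes in Math.~1092 (1984), 161--197

\bibitem{Ko} J.~Koll\'ar, {\it Rational Curves on Algebraic Varieties}, Springer, 1996

\bibitem{Li} J.~Li, {\it A degeneration formula of GW-invariants}, J.~Differential Geom.~60 (2002), 199--293

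\bibitem{LLY} B.~Lian, K.~Liu, and S.-T.~Yau, {\it Mirror principle I}, Asian J.~Math.~1 (1997), 729--763

\bibitem{MNV} R.~Meka, O.~Nguyen, and V.~Vu,
{\it Anti-concentration for polynomials of independent random variables}, arXiv:1507.00829

\bibitem{Mo} S.~Mori,
{\it On degrees and genera of curves on smooth quartic surfaces in $\P^3$}, Nagoya Math.~J.~96 (1984), 127--132

\bibitem{Pa} J.~Pardon, {\it Universally counting curves in Calabi-Yau threefolds}, arXiv:2308.02948

\bibitem{Si} B.~Siebert,
{\it Algebraic and symplectic Gromov-Witten invariants coincide}, Ann.~Inst.~Fourier 49 (1999), 1743--1795

\bibitem{Vo1} C.~Voisin,
{\it A mathematical proof of a formula of Aspinwall and Morrison}, Compositio Math.~104 (1996), 135--151

\bibitem{Vo2} C.~Voisin, {\it Hodge Theory and Complex Algebraic Geometry II}, Cambridge Univ.~Press, 2003

\bibitem{Yo} F.~You,
{\it The proper Landau-Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, arXiv:2209.15371

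\end{thebibliography}
\end{document}
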